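# Exact feasibility conditions for interference alignment in MIMO networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan, Lau and Win proved that interference alignment is feasible if a certain matrix of channel coefficients has full row rank. We determine the generic rank of that matrix for every network. Its rank deficiency is the optimal value of an explicit linear program that depends only on the configuration. Feasibility is therefore decidable in deterministic polynomial time, where previously a randomized test was known. We also obtain closed-form necessary and sufficient conditions for three classes: all symmetric networks, all $N\times N$ networks with arbitrary stream numbers, and a broad class in which both antenna and stream numbers vary between users.

## 1. The problem and previous results

A *network* consists of transmitters $j$, receivers $k$, and a set $\Phi$ of interfering pairs $(k,j)$, written $j\sim k$. We discard isolated nodes. Transmitter $j$ has $M_j$ antennas and $d_j\ge1$ streams. Receiver $k$ has $N_k$ antennas and $e_k\ge1$ streams. Put
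$$m_j=M_j-d_j\ge0,\qquad n_k=N_k-e_k\ge0,\qquad D=\sum_jd_j .$$
A channel $H=(H_{kj})$ is *alignable* if there are matrices $V_j\in\mathbb C^{M_j\times d_j}$ and $U_k\in\mathbb C^{N_k\times e_k}$ of full column rank with
$$U_k^*H_{kj}V_j=0\qquad(j\sim k).$$
The network is *feasible* if almost every channel is alignable.

The *$K$-user channel* of Ruan, Lau and Win [1] is the case $\Phi=\{(k,j):k\neq j\}$, $e_k=d_k$. Their additional requirement $\det(U_k^*H_{kk}V_k)\ne0$ holds almost surely, because direct channels are independent of cross channels. The symmetric $K$-user channel is denoted $(M\times N,d)^K$.

For matrices $A_{kj}\in\mathbb C^{n_k\times d_j}$ and $B_{kj}\in\mathbb C^{e_k\times m_j}$, define the linear map
$$T_{A,B}(X,Y)=(B_{kj}X_j-Y_kA_{kj})_{j\sim k},\qquad X_j\in\mathbb C^{m_j\times d_j},\quad Y_k\in\mathbb C^{e_k\times n_k}.$$
Up to ordering and signs, its matrix is the matrix $\mathbf H_{\rm all}$ of [1]. Define the *defect* $c$ and the *surplus* $s$ by
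$$c=\min_{A,B}\dim\operatorname{coker}T_{A,B},\qquad s=\sum_jd_jm_j+\sum_ke_kn_k-\sum_{j\sim k}d_je_k .$$
Clearly $c\ge-s$.

**General networks.** The main theorem of [1] says that $c=0$ implies feasibility. That paper also shows that scaling a configuration up preserves feasibility, and it leaves the exact conditions open. González, Beltrán and Santamaría [2] proved that $c=0$ is necessary and sufficient. By evaluating the rank at random matrices, they placed the problem in BPP. This is the best general test I know of. Bresler, Cartwright and Tse [3] give an exact Schubert-calculus criterion, without an efficient way to evaluate it.

**Closed forms.** A network is *proper* if every subnetwork has nonnegative surplus. Properness is necessary [3, 4, 5], but not sufficient. Beyond two users, the exact closed-form criteria I know of assume a common stream number $d$. They cover the following cases.

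- All $M_k$, or all $N_k$, are divisible by $d$ ([1], extending [4, 5]).
- The network is $(M\times N,d)^K$ with $M=N$ [3], or with $\min(M,N)\ge2d$ [1].
- The network is $(M\times N,d)^3$ [3, 6].
- The network is $(M\times N,d)^K$ with $M\le N$ and $M/N\le\gamma_K$, and spatial extensions are allowed (Liu and Yang [7]). Here
$$\gamma_K=\tfrac12\Big(K-1-\sqrt{(K-1)^2-4}\Big).$$

## 2. New results

Receiver $k$ hears the interfering streams $\mathcal E_k=\bigoplus_{j\sim k}\mathbb C^{d_j}$. It has room for only $n_k$ interference dimensions, so its excess is
$$r_k=\max(0,\dim\mathcal E_k-n_k).$$
An *allocation* is a choice, for each $k$, of an orthogonal projection $Q_k$ of rank $r_k$ on $\mathcal E_k$. Its *load* on transmitter $j$ is the $d_j\times d_j$ matrix
$$L_j=\sum_{k\sim j}e_k\,(Q_k)_{jj},$$
where $(Q_k)_{jj}$ is the $j$-th diagonal block. For Hermitian $F$, let $\operatorname{tr}F_+$ be the sum of its positive eigenvalues.

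**Theorem 1 (all networks).**

(a) The defect is the least total overload:
$$c=\min_{\text{allocations}}\ \sum_j\operatorname{tr}(L_j-m_jI)_+ .$$
In particular, the network is feasible if and only if some allocation satisfies $L_j\preceq m_jI$ for all $j$.

(b) The defect is the optimal value of the linear program (LP) of Section 4, which has $O(|\Phi|D^2)$ variables and constraints. Hence feasibility and the generic rank of $\mathbf H_{\rm all}$ are computable in deterministic polynomial time.

(c) Multiplying all antenna and stream numbers by an integer $t\ge1$ multiplies $c$ by $t^2$. In particular, scaling never makes an infeasible network feasible.

As in [2], "polynomial" refers to the numbers of nodes, antennas and streams. I do not claim a running time polynomial in $\log D$.

Restricting (a) to diagonal projections gives the binary constraint allocation used as a sufficient condition in [1]. Allowing arbitrary projections makes that condition exact.

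**Theorem 2 (all symmetric networks).** Let $K\ge3$ and $d\le M\le N$. Put $p_0=0$, $p_1=1$ and $p_{i+1}=(K-1)p_i-p_{i-1}$. Then $(M\times N,d)^K$ is feasible if and only if
$$M+N\ge(K+1)d \tag{1}$$
and
$$\max(p_iN,\ p_{i+1}M)\ge(p_i+p_{i+1})\,d\qquad\text{for all }i\ge1. \tag{2}$$
If $M/N\ge\gamma_K$, condition (1) alone is necessary and sufficient.

The case $M>N$ follows by exchanging transmitters and receivers. Thus Theorem 2 determines the linear degrees of freedom of every symmetric channel, a quantity that was the subject of a numerically based conjecture in [2]. The inequalities (2) appear in [7]. What is new is sufficiency throughout $M/N>\gamma_K$, and the removal of spatial extensions elsewhere.

For unequal stream numbers, the condition $s\ge0$ in the $K$-user channel reads
$$\sum_kd_k(M_k+N_k)\ \ge\ D^2+\sum_kd_k^2. \tag{3}$$

**Theorem 3 (unequal streams).** Consider the $K$-user channel with $K\ge2$.

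(a) Let $\bar M=\sum d_kM_k/D$, $\bar N=\sum d_kN_k/D$ and $\Delta=\max_{j,k}\max(|M_j-M_k|,|N_j-N_k|)$. Suppose that
$$\min(\bar M,\bar N)\ge2\max_kd_k+\Delta .$$
Then the network is feasible if and only if (3) holds.

(b) Suppose every node has $N$ antennas. Then $(d_1,\dots,d_K)$ is feasible if and only if
$$d_j+d_k\le N\quad(j\ne k)\qquad\text{and}\qquad (D-N)^2+\sum_kd_k^2\le N^2 .$$

**Corollary 4.** For $K\ge3$ users with $N$ antennas at every node, the largest feasible total number of streams, with silent users allowed, is exactly
$$\left\lfloor \frac{2KN}{K+1}\right\rfloor .$$

For example, four users with seven antennas support 11 streams. With equal stream numbers among the active users, they support only 9.

**Credit for methods.** The starting point is that the defect is a generic Ext dimension for a bipartite quiver.

- Lemma 5 is essentially from [2]. Lemmas 6 and 7 are Schofield's results [8] in our notation. I include proofs of all three.
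- Theorem 1 combines these lemmas with theorems of King [9] and Knutson–Tao [10], stated in Section 4. Gluing hives along a quiver was used for moment cones by Chindris, Collins and Kline [11] and by Vergne and Walter [12].
- Step 1 of Section 5 adapts an estimate of Reineke for Kronecker quivers [13].

## 3. The defect

"General" means outside a proper Zariski-closed subset. Transposing $T_{A,B}$'s defining formula exchanges transmitters with receivers and $(d,m)$ with $(e,n)$. This *reciprocity* preserves $c$.

**Lemma 5.** The alignable channels form a closed irreducible variety of codimension $c$. Thus feasibility is equivalent to $c=0$.

*Proof.* Alignment means $H_{kj}\mathcal V_j\subseteq\mathcal W_k$ for subspaces of dimensions $d_j$ and $n_k$, namely $\mathcal V_j=\operatorname{im}V_j$ and $\mathcal W_k=\ker U_k^*$. The triples $(H,\mathcal V,\mathcal W)$ form a vector bundle over a product of Grassmannians. Its image in channel space is therefore closed and irreducible.

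At any triple, adapted bases give
$$H_{kj}=\begin{pmatrix}A_{kj}&*\\0&B_{kj}\end{pmatrix},$$
and every $(A,B)$ occurs. Write nearby subspaces as graphs of $X_j$ and $Y_k$. The linearized equations say that the lower-left block of $\dot H_{kj}$ equals $Y_kA_{kj}-B_{kj}X_j$. So the differential of the projection to channel space has cokernel $\operatorname{coker}T_{A,B}$. By generic smoothness, the image has codimension $c$. ∎

In the rest of this section, dimensions may be zero. An *invariant pair* of $A$ is a family of subspaces $S_j\subseteq\mathbb C^{d_j}$, $S'_k\subseteq\mathbb C^{n_k}$ with $A_{kj}S_j\subseteq S'_k$ whenever $j\sim k$. Its *type* is $(a,a')$, where $a_j=\dim S_j$ and $a'_k=\dim S'_k$. Its *weight* is
$$w(a,a')=\sum_{j\sim k}a_je_k-\sum_ja_jm_j-\sum_ka'_ke_k .$$

Call a type *unavoidable* if every $A$ has an invariant pair of that type. Having such a pair is a closed condition, since Grassmannians are projective. So the types that occur for a general $A$ are exactly the unavoidable ones.

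Every unavoidable type satisfies
$$\sum_ja_j(d_j-a_j)+\sum_ka'_k(n_k-a'_k)\ \ge\ \sum_{j\sim k}a_j(n_k-a'_k). \tag{4}$$
Indeed, the left side is the dimension of the space of choices of $(S,S')$. The right side is the codimension of the set of $A$ that preserve a fixed choice. An unavoidable type remains unavoidable on any subnetwork, so (4) also holds there.

Over the open set of $(A,B)$ where $T_{A,B}$ has corank $c$, the kernels form a vector bundle $\mathcal K$ of rank $s+c$. Let $u_j$ and $v_k$ be the ranks of $X_j$ and $Y_k$ at a general point of $\mathcal K$.

**Lemma 6.** Put $a_j=d_j-u_j$ and $b_k=e_k-v_k$. Then $c=-G$, where
$$G=\sum_ja_j(m_j-u_j)+\sum_kb_k(n_k-v_k)-\sum_{j\sim k}a_jb_k. \tag{5}$$
The type $(a,n-v)$ is unavoidable. Moreover, every $B$ admits subspaces $P_j$, $P'_k$ of dimensions $u_j$, $v_k$ with $B_{kj}P_j\subseteq P'_k$.

*Proof.* Let $\mathcal Z$ be the set of all $(A,B,X,Y)$ such that $T_{A,B}(X,Y)=0$ and $X,Y$ have ranks $u,v$. The pairs $(X,Y)$ of these ranks form an irreducible variety of dimension
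$$\sum_j\big(d_jm_j-a_j(m_j-u_j)\big)+\sum_k\big(e_kn_k-b_k(n_k-v_k)\big).$$
For fixed $(X,Y)$, the matrices $B_{kj}X_j-Y_kA_{kj}$ range over all maps sending $\ker X_j$ into $\operatorname{im}Y_k$. These maps form a space of dimension $d_je_k-a_jb_k$. So $\mathcal Z$ is a vector bundle over the variety of such pairs. It is irreducible of dimension $q+s-G$, where $q$ is the dimension of $(A,B)$-space.

The set $\mathcal Z\cap\mathcal K$ is nonempty and open in both $\mathcal Z$ and $\mathcal K$. Since $\dim\mathcal K=q+s+c$, we get $c=-G$.

Finally, a general $(A,B)$ has a solution $(X,Y)$ of ranks $u,v$. Its kernels are invariant under $A$, and its images are invariant under $B$. By closedness, subspaces of these dimensions exist for every $A$ and every $B$. ∎

**Lemma 7.** The defect $c$ is the largest weight of an unavoidable type.

*Proof.* Given an invariant pair, restrict each component of $T_{A,B}(X,Y)$ to $S_j$. The result depends only on the maps $X_j|_{S_j}$ and $Y_k|_{S'_k}$. Restriction maps the target of $T_{A,B}$ onto a space of dimension $\sum_{j\sim k}e_k\dim S_j$. So the corank of $T_{A,B}$ is at least the weight of the pair. Hence $c\ge w$ for every unavoidable type.

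For the converse, induct on $\sum d_j+\sum n_k$, using the notation of Lemma 6. If $u=v=0$, then $c=-G=w(d,n)$.

Otherwise replace $(d,n)$ by the smaller $(a,n-v)$, keep $(m,e)$, and let $c'$ be the new defect. In the new problem, reduce the values of each component of $T$ modulo $P'_k$. The target now has dimension $\sum_{j\sim k}a_jb_k$. The reduced map depends only on $X_j$ modulo $P_j$ and on $Y_k$ modulo $P'_k$. Counting dimensions gives $c'\ge-G=c$.

By induction, some type of weight $c'$ is unavoidable for the smaller problem. Since $(a,n-v)$ is unavoidable, that type is also unavoidable for the original problem. ∎

## 4. Proof of Theorem 1

### Part (a)

A representation of a quiver assigns a vector space to each vertex and a linear map to each arrow. Given integer vertex weights $\theta_x$, the $\theta$-weight of a representation $R$ is $\sum_x\theta_x\dim R_x$.

**King's theorem** [9, §§3, 6]. *Suppose a complex representation has $\theta$-weight zero and all its subrepresentations have $\theta$-weight at most zero. Then there is a representation $(Z_\alpha)$ on Hermitian spaces of the same dimensions such that, at every vertex $x$,*
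$$\sum_{\alpha\text{ leaving }x}Z_\alpha^*Z_\alpha-\sum_{\alpha\text{ entering }x}Z_\alpha Z_\alpha^*=\theta_xI .$$

Given $A$, let $R_k$ be the kernel of the map $[A_{kj}]_{j\sim k}:\mathcal E_k\to\mathbb C^{n_k}$. For fixed subspaces $S_j$, the weight of an invariant pair is largest when $S'_k=\sum_jA_{kj}S_j$. By rank–nullity, that weight equals
$$\delta(S)=\sum_ke_k\dim\Big(R_k\cap\bigoplus_{j\sim k}S_j\Big)-\sum_jm_j\dim S_j .$$

*Every allocation has overload at least $c$.* Given an allocation, choose $A$ with $R_k=\operatorname{im}Q_k$. This is possible because $\operatorname{im}Q_k$ has codimension at most $n_k$. By Lemma 7, some $S$ has $\delta(S)\ge c$. Let $\Pi_j$ be the orthogonal projection onto $S_j$.

The trace of a product of two orthogonal projections is at least the dimension of the intersection of their images. Therefore
$$c\le\delta(S)\le\sum_j\operatorname{tr}\big((L_j-m_jI)\Pi_j\big)\le\sum_j\operatorname{tr}(L_j-m_jI)_+ .$$

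*Some allocation has overload at most $c$.* Take $A$ general. Then $\dim R_k=r_k$ and $\max_S\delta(S)=c$. Write $\delta_{\rm full}=\sum e_kr_k-\sum m_jd_j$. Build a quiver representation with the following vertices.

| Space | Weight $\theta$ |
|---|---|
| $R_k$ | $e_k$ |
| $\mathbb C^{d_j}$ | $-m_j$ |
| an extra source $\mathbb C$ | $c-\delta_{\rm full}$ |
| an extra sink $\mathbb C$ | $-c$ |

For each $j\sim k$ there is an arrow $R_k\to\mathbb C^{d_j}$, given by coordinate projection. For each $j$ there are $d_j$ arrows from the extra source to $\mathbb C^{d_j}$, given by a basis. There are also $d_j$ arrows from $\mathbb C^{d_j}$ to the extra sink, given by the dual basis.

The total $\theta$-weight is zero. Consider a subrepresentation whose spaces at the transmitters are $S_j$. Its space at receiver $k$ lies in $R_k\cap\bigoplus_{j\sim k} S_j$. There are three cases.

- If all $S_j$ vanish, its $\theta$-weight is $0$ or $-c$.
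- If some $S_j\ne0$ and the extra source is absent, the extra sink is present. The $\theta$-weight is at most $\delta(S)-c\le0$.
- If the extra source is present, every $S_j$ is the whole space and the extra sink is present. The $\theta$-weight is at most the total, which is zero.

Apply King's theorem, and let $Z_{kj}$ be the resulting matrix on the arrow $R_k\to\mathbb C^{d_j}$. The equation at $R_k$ is $\sum_jZ_{kj}^*Z_{kj}=e_kI$. Stack these blocks into one matrix $Z_k$. Then $Q_k=Z_kZ_k^*/e_k$ is an orthogonal projection of rank $r_k$, and $L_j=\sum_kZ_{kj}Z_{kj}^*$.

Let $F_j\succeq0$ be the sum of $Z_\alpha^*Z_\alpha$ over the arrows from $\mathbb C^{d_j}$ to the extra sink. The equation at $\mathbb C^{d_j}$ gives $L_j-m_jI\preceq F_j$. The equation at the extra sink gives $\sum_j\operatorname{tr}F_j=c$. So the total overload is at most $c$. ∎

### Part (b)

Let $\alpha,\beta,\nu\in\mathbb R^p$ be weakly decreasing. A *hive* for $(\alpha,\beta;\nu)$ is a real array $h_{i,l}$, indexed by $i,l\ge0$ with $i+l\le p$. Its boundary values satisfy, for $1\le i\le p$,
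$$h_{0,0}=0,\quad h_{i,0}-h_{i-1,0}=\alpha_i,\quad h_{p-i,i}-h_{p-i+1,i-1}=\beta_i,\quad h_{0,i}-h_{0,i-1}=\nu_i .$$
For $i+l\le p-2$, it satisfies
$$\begin{aligned}
h_{i+1,l}+h_{i,l+1}&\ge h_{i,l}+h_{i+1,l+1},\\
h_{i+1,l}+h_{i+1,l+1}&\ge h_{i,l+1}+h_{i+2,l},\\
h_{i,l+1}+h_{i+1,l+1}&\ge h_{i+1,l}+h_{i,l+2}.
\end{aligned}$$

**Knutson–Tao theorem** [10]. *A hive exists if and only if there are Hermitian matrices with spectra $\alpha$ and $\beta$ whose sum has spectrum $\nu$.*

Let $\mathrm{Sum}_p(\lambda^1,\dots,\lambda^q;\nu)$ denote the following linear system. Its auxiliary variables are weakly decreasing vectors $\nu^1=\lambda^1,\nu^2,\dots,\nu^q=\nu$, together with a hive for each $(\nu^{i-1},\lambda^i;\nu^i)$, $2\le i\le q$. Vectors shorter than $p$ are padded with zeros.

Apply the Knutson–Tao theorem repeatedly, conjugating by a unitary at each step. This shows that the system is solvable exactly when there are Hermitian matrices with spectra $\lambda^1,\dots,\lambda^q$ whose sum has spectrum $\nu$.

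For each $j\sim k$, introduce a weakly decreasing nonnegative vector $\lambda_{kj}$ of length $\min(d_j,r_k)$. For each $j$, introduce $\nu_j,\tau_j\in\mathbb R^{d_j}$. The program is
$$\begin{aligned}
\text{minimize}\quad&\sum_{j,i}\tau_{j,i}\\
\text{subject to}\quad&\mathrm{Sum}_{r_k}\big((\lambda_{kj})_{j\sim k};(1,\dots,1)\big)&&\text{for each $k$ with } r_k>0,\\
&\mathrm{Sum}_{d_j}\big((e_k\lambda_{kj})_{k\sim j};\nu_j\big)&&\text{for each }j,\\
&\tau_{j,i}\ge0,\qquad \tau_{j,i}\ge\nu_{j,i}-m_j&&\text{for all }j,i.
\end{aligned}\tag{LP}$$

Given an allocation, write $Q_k=Z_kZ_k^*$ with $Z_k^*Z_k=I_{r_k}$, and split $Z_k$ into blocks $Z_{kj}$. Then
$$\sum_jZ_{kj}^*Z_{kj}=I,\qquad\sum_ke_kZ_{kj}Z_{kj}^*=L_j .$$
Take $\lambda_{kj}$ to be the squared singular values of $Z_{kj}$, and $\nu_j$ the spectrum of $L_j$. With $\tau$ as small as possible, this gives a point of (LP) whose value is the overload.

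Conversely, a point of (LP) supplies positive semidefinite matrices $F_{kj}$ of size $r_k$ and $F'_{kj}$ of size $d_j$ with the same nonzero eigenvalues. They satisfy $\sum_jF_{kj}=I$, and $\sum_ke_kF'_{kj}$ has spectrum $\nu_j$. By the singular value decomposition, there is $Z_{kj}$ with $Z_{kj}^*Z_{kj}=F_{kj}$ and $Z_{kj}Z_{kj}^*=F'_{kj}$. Stacking these blocks gives an allocation with overload at most $\sum\tau_{j,i}$.

By (a), the optimum is $c$. Since $d_j,r_k\le D$, the program has the stated size. Its coefficients are integers bounded by the antenna numbers. Linear programming is solvable in deterministic polynomial time [14]. ∎

### Part (c)

The unavoidable types depend only on $(d,n)$, and the weight is linear in $(m,e)$. By Lemma 7, multiplying $(m,e)$ by $t$ multiplies $c$ by $t$. By reciprocity, the same holds for $(d,n)$. ∎

## 5. Proof of Theorem 2

Put $\ell=K-1$, $m=M-d$, $n=N-d$ and $\gamma=\gamma_K$, so that $\gamma+1/\gamma=\ell$. Condition (1) becomes $m+n\ge\ell d$. The $i$-th condition in (2) becomes
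$$p_in\ge p_{i+1}d\quad\text{or}\quad p_{i+1}m\ge p_id. \tag{6}$$
Induction gives $p_{i+1}^2-p_ip_{i+2}=1$. The ratios $q_i=p_i/p_{i+1}$ satisfy $q_0=0$ and $q_{i+1}=1/(\ell-q_i)$, so they increase strictly to $\gamma$.

**Step 1. If $n>0$, $m+n=\ell d$ and $mn\ge d^2-1$, then the network is feasible.**

Suppose $c>0$, and take $A$ general. Invariant pairs are closed under sum and intersection, and their weights satisfy
$$w(P+P')+w(P\cap P')=w(P)+w(P').$$
So the pairs of maximum weight $c$ are closed under sums, and there is a largest one. Its type is the coordinatewise largest unavoidable type of weight $c$. This description is invariant under permuting users. Hence the type has one value $a$ at all transmitters and one value $a'$ at all receivers.

Its weight is $K(na-da')>0$. Put $x=a/d$ and $y=a'/n$. By integrality, $x-y\ge1/(dn)$. In particular $0<x(1-y)\le1$. Now use (4), the identity $\ell dn=mn+n^2$, and the AM–GM inequality:
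$$\begin{aligned}
0&\le d^2x(1-x)+n^2y(1-y)-\ell dn\,x(1-y)\\
&=(d^2-mn)\,x(1-y)-(x-y)\big(d^2x+n^2(1-y)\big)\\
&\le x(1-y)-2\sqrt{x(1-y)}\ <\ 0 .
\end{aligned}$$
This is a contradiction.

In particular, $(m,d,n)=(p_i,p_{i+1},p_{i+2})$ is feasible for every $i\ge0$.

**Step 2. Sufficiency.**

By Theorem 1(c), feasibility depends only on $(m/d,n/d)$. It is preserved when either ratio increases, since extra antennas can be left unused.

Suppose $m/d<\gamma$. Choose $i$ with $q_i\le m/d<q_{i+1}$. Condition (6) for $i+1$ forces $n/d\ge p_{i+2}/p_{i+1}$. Both ratios are then at least those of the feasible triple $(p_i,p_{i+1},p_{i+2})$.

Suppose instead $m/d\ge\gamma$. Put $m_0=\min(m,\ell d/2)$ and $n_0=\ell d-m_0$. Then $n_0\le n$, by (1) and $m\le n$. Since $\gamma\le m_0/d\le\ell/2$, we have
$$m_0n_0\ge\gamma(\ell-\gamma)d^2=d^2.$$
Step 1 applies to the integer triple $(2m_0,2d,2n_0)$, and feasibility follows.

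**Step 3. Necessity.**

Condition (1) is $s\ge0$, which is necessary. Suppose (6) fails for some $i$.

Let $A$ be general for $(m,d,n)$, and let $A^0$ be general for $(p_i,p_{i+1},p_{i+2})$. By Step 1 and Lemma 7, every invariant pair of $A^0$ satisfies
$$p_{i+2}\sum_j\dim S_j\le p_{i+1}\sum_k\dim S'_k. \tag{7}$$
Consider the homogeneous linear equations
$$A_{kj}F_j=F'_kA^0_{kj}\quad(j\ne k),\qquad F_j\in\mathbb C^{d\times p_{i+1}},\quad F'_k\in\mathbb C^{n\times p_{i+2}}.$$
The unknowns outnumber the equations by $K(p_{i+1}d-p_in)>0$, so there is a nonzero solution. Put $\rho=\sum\operatorname{rank}F_j$ and $\rho'=\sum\operatorname{rank}F'_k$.

The kernels form an invariant pair of $A^0$, so (7) gives $p_{i+1}\rho'\le p_{i+2}\rho$. In particular $\rho>0$. The images form an invariant pair of $A$, of weight
$$(\ell d-m)\rho-d\rho'\ \ge\ \rho\Big(\frac{p_i}{p_{i+1}}d-m\Big)>0 .$$
Since $A$ is general, Lemma 7 gives $c>0$.

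**Step 4. The range $M/N\ge\gamma$.**

If (6) fails, then $M<(1+\gamma)d$. If (1) also holds, then $N\ge(\ell+2)d-M>(1+1/\gamma)d$. Together these force $M/N<\gamma$. So (1) implies (2) when $M/N\ge\gamma$. ∎

## 6. Proof of Theorem 3 and Corollary 4

Condition (3) is necessary because $c\ge-s$. For $N\times N$ channels it is the quadratic inequality in (b). In that case $d_j+d_k\le N$ is also necessary, because a general $H_{kj}$ is invertible.

For sufficiency we show that the number $G$ in (5) is nonnegative. Lemma 6 then gives $c=0$. In the $K$-user channel,
$$G=\sum_k(M_ka_k+N_kb_k)-\Big(\sum_ka_k\Big)\Big(\sum_kb_k\Big)-\sum_k\big(2d_k(a_k+b_k)-a_k^2-a_kb_k-b_k^2\big). \tag{8}$$

### Part (a)

Choose user $k$ with probability $d_k/D$. Regard $d$, $M$, $N$, $x=a/d$ and $y=b/d$ as random variables, and note that $x,y\in[0,1]$. Put $\xi=\mathbb Ex$, $\eta=\mathbb Ey$, $d_{\max}=\max_kd_k$ and
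$$\kappa=\xi(1-\eta)+\eta(1-\xi)\ \ge\ \xi(1-\xi)+\eta(1-\eta).$$
Condition (3) says $\bar M+\bar N-D\ge\mathbb Ed$. Equation (8) becomes
$$G/D=\mathbb E[Mx]+\mathbb E[Ny]-D\xi\eta-\mathbb E\big[d(2x+2y-x^2-xy-y^2)\big].$$

Let $(M',x')$ be an independent copy of $(M,x)$. Since $|x-x'|\le x+x'-2xx'$,
$$\operatorname{Cov}(M,x)=\tfrac12\mathbb E[(M-M')(x-x')]\ge-\Delta\,\xi(1-\xi).$$
The same argument applies to $(N,y)$. Therefore
$$\begin{aligned}
\mathbb E[Mx]+\mathbb E[Ny]-D\xi\eta
&\ge\bar M\xi(1-\eta)+\bar N\eta(1-\xi)+(\bar M+\bar N-D)\xi\eta-\Delta\kappa\\
&\ge2d_{\max}\kappa+\xi\eta\,\mathbb Ed .
\end{aligned}$$
It follows that
$$G/D\ge2d_{\max}\kappa-\mathbb E[d\,\varphi],\qquad \varphi=2x+2y-x^2-xy-y^2-\xi\eta. \tag{9}$$

We bound $\varphi$ by the affine function
$$\Lambda(x,y)=2(\xi^2-\xi\eta+\eta^2)+(2-2\xi-\eta)x+(2-\xi-2\eta)y .$$
Direct expansion gives $\mathbb E\Lambda=2\kappa$ and
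$$\Lambda-\varphi=(\xi-\eta)^2+(x-\xi)^2+(x-\xi)(y-\eta)+(y-\eta)^2\ge0 .$$
Moreover $\Lambda\ge0$ on $[0,1]^2$. It suffices to check the corners. Since $\Lambda(0,0)\ge\xi^2+\eta^2\ge\frac12(\xi+\eta)^2$, we have
$$\Lambda(1,0)\ge(1-\xi)^2+(1-\eta)\ge0,\qquad \Lambda(1,1)\ge\tfrac12(2-\xi-\eta)(4-\xi-\eta)\ge0,$$
and $\Lambda(0,1)\ge0$ by symmetry.

Hence $\mathbb E[d\varphi]\le\mathbb E[d\Lambda]\le2d_{\max}\kappa$, and (9) gives $G\ge0$. ∎

### Part (b)

If every $d_k\le N/2$, apply (a). So assume $d_1>N/2$. Put $n=N-d_1$ and $W=\sum_{j\ge2}d_j$. By hypothesis $d_j\le n$ for $j\ge2$, and
$$s=2nd_1+2nW-W^2-\sum_{j\ge2}d_j^2\ \ge0 .$$

We may assume $W\ge2n$. Otherwise add single-stream users until $W=2n$. The pairwise conditions persist, and the new surplus is at least $2n(d_1-n)>0$. Feasibility of the enlarged network implies feasibility of the original.

Reciprocity maps this network to itself and exchanges $X_j$ with $Y_j^T$. Hence the generic ranks in Lemma 6 satisfy $u=v$, and so $a=b$.

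The quantities $G$ and $s$ and both sides of (4) are homogeneous of degree two. We divide all dimensions by $n$, so that
$$n=1,\qquad d_1>1,\qquad W\ge2,\qquad d_j\le1\quad(j\ge2).$$
Choose $j\ge2$ with probability $d_j/W$. Put
$$x=a_j/d_j,\quad \xi=\mathbb Ex,\quad y=1-u_1,\quad \omega=W\,\mathbb E[1-d],\quad \mu=\min\{\xi^2,(1-\xi)(2-\xi)\}.$$
Then $x,y\in[0,1]$ and $\omega,\mu\ge0$. The condition $s\ge0$ becomes
$$2d_1\ \ge\ W(W-2)+W\,\mathbb Ed\ =\ W(W-2)+W-\omega. \tag{10}$$
Separating user 1 in (5) gives
$$G=2y(d_1-1+y)+2(2-y)W\xi-W^2\xi^2-W\,\mathbb E[d(4x-3x^2)].$$

The affine function $\Lambda(x)=2\xi^2+(4-6\xi)x$ exceeds $4x-3x^2-\xi^2$ by $3(x-\xi)^2$. Its mean is $4\xi(1-\xi)$, and its minimum on $[0,1]$ is $2\mu$. Writing $d\Lambda=\Lambda-(1-d)\Lambda$, we obtain
$$W\,\mathbb E[d(4x-3x^2)]\le\xi^2W\,\mathbb Ed+4W\xi(1-\xi)-2\mu\omega .$$
By (10), $W^2+W\,\mathbb Ed\le2d_1+2W$. Substituting both bounds gives
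$$G/2\ \ge\ (d_1-1)(y-\xi^2)+(\xi-y)(W\xi-\xi-y)+\mu\omega. \tag{11}$$

*Case 1: $\xi\ge y$.* Apply (4) to the unavoidable type from Lemma 6, on the subnetwork formed by receiver 1 and the transmitters $j\ge2$. It gives
$$W\xi(1-y)\le W\,\mathbb E[d\,x(1-x)]+y(1-y)\le W\xi(1-\xi)+y(1-y).$$
Since $W\ge2$, this implies $2\xi(\xi-y)\le y(1-y)$. Equivalently, $y-\xi^2\ge(\xi-y)^2$. Also $W\xi\ge2\xi\ge\xi+y$. So every term on the right of (11) is nonnegative.

*Case 2: $\xi<y$.* Using $y\ge y^2$ in the first term of (11), we get
$$G/2\ \ge\ (y-\xi)\big(d_1(y+\xi)-W\xi\big)+\mu\omega. \tag{12}$$
We have $W\le3d_1$. This is clear if $W\le3$, and it follows from (10) otherwise. So the right side of (12) is nonnegative when $y\ge2\xi$.

It remains to treat $\xi<y<2\xi$. By (10), $2d_1-W\ge-\omega$, so
$$d_1(y+\xi)-W\xi\ge(2d_1-W)\xi\ge-\omega\xi.$$
Then (12) gives $G/2\ge\omega\big(\mu-\xi(y-\xi)\big)$. This is nonnegative, because $\xi(y-\xi)\le\xi^2$ and $\xi(y-\xi)\le1-\xi\le(1-\xi)(2-\xi)$. ∎

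### Proof of Corollary 4

Since $\sum d_k^2\ge D^2/K$, condition (3) gives $D\le2KN/(K+1)$.

Conversely, let $D=\lfloor2KN/(K+1)\rfloor$. Split it as evenly as possible, with $d_1\ge\dots\ge d_K$ and $d_1=\lceil D/K\rceil$. From $D+D/K\le2N$ and integrality, we get $D+d_1\le2N$. Hence
$$D^2+\sum_k d_k^2\le D(D+d_1)\le2ND .$$
Also $2N\ge2d_1+d_2+d_3\ge2(d_1+d_2)-1$, so $d_1+d_2\le N$. Theorem 3(b), applied to the active users, gives feasibility. The case of a single active user is trivial. ∎

## References

1. L. Ruan, V. K. N. Lau, M. Z. Win, *The feasibility conditions for interference alignment in MIMO networks*, IEEE Trans. Signal Process. 61 (2013). arXiv:1211.3484.
2. Ó. González, C. Beltrán, I. Santamaría, *A feasibility test for linear interference alignment in MIMO channels with constant coefficients*, IEEE Trans. Inf. Theory 60 (2014). arXiv:1202.0186.
3. G. Bresler, D. Cartwright, D. Tse, *Feasibility of interference alignment for the MIMO interference channel*, IEEE Trans. Inf. Theory 60 (2014). arXiv:1303.5678.
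4. M. Razaviyayn, G. Lyubeznik, Z.-Q. Luo, *On the degrees of freedom achievable through interference alignment in a MIMO interference channel*, IEEE Trans. Signal Process. 60 (2012). arXiv:1104.0992.
5. C. M. Yetis, T. Gou, S. A. Jafar, A. H. Kayran, *On feasibility of interference alignment in MIMO interference networks*, IEEE Trans. Signal Process. 58 (2010).
6. C. Wang, T. Gou, S. A. Jafar, *Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel*. arXiv:1109.4350.
7. T. Liu, C. Yang, *Genie tree and degrees of freedom of the symmetric MIMO interfering broadcast channel*. arXiv:1309.6727.
8. A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).
9. A. D. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994).
10. A. Knutson, T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I*, J. Amer. Math. Soc. 12 (1999); and *Honeycombs and sums of Hermitian matrices*, Notices Amer. Math. Soc. 48 (2001).
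11. C. Chindris, B. Collins, D. Kline, *Hive-type polytopes for quiver multiplicities and the membership problem for quiver moment cones*. arXiv:2211.01990.
12. M. Vergne, M. Walter, *Moment cone membership for quivers in strongly polynomial time*. arXiv:2303.14821.
13. M. Reineke, *Dimension expanders via quiver representations*. arXiv:2202.07334.
14. L. G. Khachiyan, *A polynomial algorithm in linear programming*, Dokl. Akad. Nauk SSSR 244 (1979).
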